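\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal explicit stabilised implementation of implicit Runge--Kutta methods for nonlinear advection-diffusion-reaction problems}
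\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almuslimani, Vilmart and Zygalakis recently solved the stage equations of singly diagonally implicit Runge--Kutta methods by a Chebyshev iteration. Their convergence theory covers linear diffusion, and linear advection under a step size restriction, and it leaves fully implicit methods open. We introduce an iteration that applies to every coercive Runge--Kutta method, including the Gauss and Radau IIA methods of all orders. It allows nonlinear diffusion, advection at any P\'eclet number and arbitrarily stiff nonlinear reactions, with no commutation assumption and no CFL condition. After $k$ iterations the error is divided by at least $\cosh(k\theta)$, where $\theta$ solves an explicit scalar equation. We also prove that, for every Runge--Kutta method with invertible matrix and distinct nodes, no deterministic algorithm can guarantee a better exponent. The classical coercivity constant of the method thus determines the exact cost of its explicit implementation.
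\end{abstract}

\section{Introduction}

We are concerned with the time integration of large systems
\begin{equation}\label{eq:main}
\dot y=F(t,y),\qquad F=F_D+F_A+F_R,\qquad y\in\R^d,
\end{equation}
whose three terms discretise diffusion, advection and reaction on a grid of width $\Delta x$. Over a time step $\Delta t$, the stiffness of the first two terms is measured by numbers $L_D=\bigo(\Delta t/\Delta x^{2})$ and $L_A=\bigo(\Delta t/\Delta x)$. The reaction can be much stiffer, but it does not couple different grid points.

Implicit Runge--Kutta methods offer high order and unconditional stability \cite{HW96}. Their stage equations are usually solved with Newton iterations and preconditioners, see for instance \cite{SKPD22}. Explicit stabilised methods need only $\bigo(\sqrt{L_D})$ evaluations of $F_D$ per step and no global linear algebra, but their partitioned versions for \eqref{eq:main}, such as \cite{VS04,AV13}, have order two.

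The two approaches were combined in \cite{AVZ26}, building on the Runge--Kutta--Chebyshev descent of \cite{EVVZ21}. There the stage vector $\bY$ of a singly diagonally implicit (SDIRK) method is computed by sweeps of $s=\bigo(\sqrt{L_D})$ Chebyshev stages with damping $\eta$. The main result \cite[Theorem 4.2]{AVZ26} states that, for pure linear diffusion, $k$ sweeps reduce the error by the factor
\begin{equation}\label{eq:old}
C_\varepsilon\big(\alpha_s(\eta)+\varepsilon\big)^k,\qquad \alpha_s(\eta)=1/T_s(1+\eta/s^2),
\end{equation}
where $T_s$ is the Chebyshev polynomial. It is extended to linear advection in \cite[Theorem 4.6]{AVZ26}, under a condition $\Delta t\le C\Delta x$ or, when diffusion and advection commute, under a spectral condition. Nonlinear terms and reactions are treated only numerically, and the extension to Radau IIA and Gauss methods is posed as an open problem.

In this paper we solve that problem, in the nonlinear setting and with the best possible rate. Let $\alpha_0$ be the coercivity constant of the Runge--Kutta method, let $\ell_R$ be a one-sided Lipschitz constant of $F_R$, and put $\alpha=\alpha_0-\Delta t\,\ell_R$. Define $\theta\geq0$ by
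\begin{equation}\label{eq:theta}
2\beta L_D(\cosh\theta-1)+L_A\sinh\theta=\alpha,\qquad
\beta=\begin{cases}1/4&\text{for linear diffusion},\\ 1/(2-e^{-\theta})&\text{for nonlinear diffusion}.\end{cases}
\end{equation}
Our results are the following.
\begin{enumerate}
\item If $\alpha>0$, which is the classical condition for unique solvability of the stage equations, a new iteration divides the error by at least $\cosh(k\theta)$ in $k$ steps (Theorem \ref{thm:main}). Each step evaluates $F_D$ and $F_A$ once per stage and treats the reaction by a local solve. When the supremum that defines $\alpha_0$ is not attained, any smaller value is used in its place.
\item For Gauss and Radau IIA methods and dissipative reactions, the number of steps is $\bigo((1+\sqrt{L_D}+L_A)\log\varepsilon^{-1})$, with a constant independent of the order. For SDIRK methods, the factor $\alpha_s$ in \eqref{eq:old} improves to $\alpha_s/(1+\sqrt{1-\alpha_s^2})$ for the same number of evaluations of $F_D$ (Corollary \ref{cor:sdirk}).
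\item For every method with invertible matrix and distinct nodes, no deterministic algorithm can guarantee a factor smaller than $e^{-k\theta}$ (Theorem \ref{thm:lower}). Hence the exponent $\theta$ is optimal. For Gauss and Radau IIA methods our error bound is within a factor $2$ of the best possible one for every $k$. For Lobatto IIIC methods with at least three stages, no implementation of this kind exists.
\end{enumerate}

Several ingredients come from earlier work. The coercivity constant and the associated norm belong to the existence theory of \cite{CHS83,D84}. In that norm the stage equations are the sum of a gradient and a strongly monotone map. Accelerated methods for such sums are known \cite{CLO17,LO21,CW23}, and they reach the right order of complexity with larger constants. For a single convex function, the optimal rates are those of the Chebyshev iteration \cite{GV61,N92} in the quadratic case, and of the triple momentum method and ITEM \cite{VFL18,TD23,DT22} in general. The latter rate was recently extended to the sum of a gradient and a subdifferential \cite{UBDT26}. That result does not apply here, because the coupling between the stages is not a subdifferential. To our knowledge, it is new that this rate survives the addition of an arbitrary monotone map, that the exact nonlinear rate with advection is given by \eqref{eq:theta}, and that $\alpha_0$ governs the complexity. Our energy estimates follow the passivity approach to algorithm design, see \cite{LRP16,OGJ25}.

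Section \ref{sec:pre} fixes the setting and Section \ref{sec:alg} describes the iteration. Its convergence is proved in Section \ref{sec:conv}, together with two variants, and its optimality in Section \ref{sec:opt}.

\section{Preliminaries}\label{sec:pre}

\subsection{The class of problems}
We fix $\Delta t>0$, $L_D>0$, $L_A\ge0$ and $\ell_R\in\R$, and assume the following for every $t$.
\begin{itemize}
\item[(D)] $F_D(t,\cdot)=-\nabla V(t,\cdot)$, where $V(t,\cdot)$ is convex and $\Delta t\,F_D(t,\cdot)$ is $L_D$-Lipschitz.
\item[(A)] $F_A(t,y)=E(t)y$, where $E(t)$ is skew-symmetric and $\Delta t\,\|E(t)\|_2\le L_A$.
\item[(R)] $F_R(t,\cdot)$ is continuous and $(F_R(t,y)-F_R(t,y'))^T(y-y')\le\ell_R\|y-y'\|_2^2$ for all $y,y'$.
\end{itemize}
The diffusion is called \emph{linear} if $F_D(t,y)=-D(t)y+F_D(t,0)$ for a matrix $D(t)$. The reaction need not be Lipschitz, nor a gradient. Assumption (A) is relaxed in Proposition \ref{prop:nladv}.

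\subsection{Implicit Runge--Kutta methods and coercivity}
Consider an $m$-stage method with invertible matrix $\calA$, weights $b_i$ and nodes $c_i$. Its stages $\bY=(Y_1,\dots,Y_m)\in\R^{md}$ satisfy
\begin{equation}\label{eq:stage}
\bY=\mathbf 1_m\otimes y_n+\Delta t(\calA\otimes I_d)F[\bY],\qquad F[\bY]=\big(F(t_n+c_i\Delta t,Y_i)\big)_{i=1}^m .
\end{equation}
The new value is $y_{n+1}=y_n+\sum_i(b^T\calA^{-1})_i(Y_i-y_n)$, so stiffness does not amplify errors in $\bY$.

For a positive diagonal $m\times m$ matrix $\calW$, set
\[
\alpha_\calW=\min_{u\ne0}\frac{u^T\calW\calA^{-1}u}{u^T\calW u},\qquad \alpha_0=\sup_\calW\alpha_\calW .
\]
The method is \emph{coercive} if $\alpha_0>0$. We recall the following values from \cite[Sect.\ IV.14]{HW96}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
Method & $\alpha_0$ & attained at\\\hline
Gauss & $\min_i 1/(2c_i(1-c_i))\ge2$ & $\calW=\operatorname{diag}(b_i(1-c_i)/c_i)$\\
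Radau IIA, $m\ge2$ & $1/(2c_{m-1})>1/2$ & $\calW=\operatorname{diag}(b_i/c_i)$\\
Diagonally implicit, $a_{ii}>0$ & $\min_i1/a_{ii}$ & \\
Lobatto IIIC, $m\ge3$ & $0$ &
\end{tabular}
\end{center}

We equip $\R^{md}$ with the inner product $\ip{x}{x'}=x^T(\calW\otimes I_d)x'$ and its norm $\|\cdot\|$. This norm is equivalent to the Euclidean one, with constants that depend only on $\calW$. Multiplying \eqref{eq:stage} by $\calA^{-1}\otimes I_d$ gives
\begin{equation}\label{eq:G}
G_D(\bY)+G_A(\bY)+G_R(\bY)=0,
\end{equation}
where
\[
G_D(x)=-\Delta tF_D[x],\quad G_A(x)=-\Delta tF_A[x],\quad G_R(x)=(\calA^{-1}\otimes I_d)(x-\mathbf 1_m\otimes y_n)-\Delta tF_R[x].
\]
In this inner product, $G_D$ is the $L_D$-Lipschitz gradient of the convex function $\Delta t\sum_i\calW_{ii}V(t_n+c_i\Delta t,\cdot)$, the $i$th term being evaluated at the $i$th block. The map $G_A$ is skew-adjoint with norm at most $L_A$. Finally,
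\begin{equation}\label{eq:mono}
\ip{G_R(x)-G_R(x')}{x-x'}\ge\alpha\|x-x'\|^2\qquad\text{whenever }\alpha\le\alpha_\calW-\Delta t\,\ell_R .
\end{equation}
A continuous strongly monotone map of $\R^{md}$ is bijective, so \eqref{eq:stage} has exactly one solution if $\Delta t\,\ell_R<\alpha_0$.

\subsection{Measuring the cost}
As in \cite{AVZ26}, the evaluations for different stages are done in parallel. We call \emph{round} a simultaneous evaluation of $F_D$ and $F_A$ at a number of points that is bounded independently of $d$. The reaction is regarded as known, since equations that involve only $G_R$ are local in space.

\section{A new explicit implementation of implicit methods}\label{sec:alg}

In \cite{AVZ26} the matrix $\calA$ is split into its diagonal and a nilpotent part. We do not split $\calA$. In \eqref{eq:G} the whole coupling between the stages sits in the local map $G_R$, which we treat implicitly. The nonlocal maps $G_D$ and $G_A$ each get their own explicit recurrence.

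The left-hand side of \eqref{eq:theta} increases from $0$ to $\infty$ with $\theta$. For nonlinear diffusion this follows from
\begin{equation}\label{eq:pD}
2\beta(\cosh\theta-1)=\frac{(1-\rho)^2}{\rho(2-\rho)}=\frac1{\rho(2-\rho)}-1,\qquad \rho:=e^{-\theta}.
\end{equation}
So $\theta$ is well defined, and positive if $\alpha>0$. We write $C_k=\cosh(k\theta)=T_k(\cosh\theta)$, $S_k=\sinh(k\theta)$, and
\begin{equation}\label{eq:const}
p_D=2\beta L_D(C_1-1),\qquad \chi_D=2\beta L_DS_1,\qquad p_A=L_AS_1,\qquad \chi_A=L_AC_1 .
\end{equation}
Equation \eqref{eq:theta} then reads $p_D+p_A=\alpha$.

\begin{algorithm}[ht]
\caption{Explicit stabilised implementation of a coercive Runge--Kutta method}\label{alg:new}
\textbf{Input:} The maps $G_D,G_A,G_R$, the bounds $L_D,L_A$, a number $\alpha>0$, and a guess $x_0\in\R^{md}$.

\textbf{Body:} Compute $\theta,\beta$ from \eqref{eq:theta} and put $\chi=\chi_D+\chi_A$. Set
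\[
u_1=S_1x_0,\qquad v_1=-S_1x_0,\qquad w_0=h_0=0,\qquad z_1=(1-iS_1)x_0/C_1\in\mathbb C^{md}.
\]
For $k=1,2,\dots$, \textbf{repeat}:
\begin{enumerate}
\item \emph{Diffusion.} In the linear case, set
\[
u_k'=u_k,\qquad f_k^D=\tfrac12L_Du_k-S_kG_D\Big(\frac{u_k-v_k}{2S_k}\Big).
\]
In the nonlinear case, with $r=S_{k-1}/S_k$ and $\lambda=(2+r)/(4\beta-1)$, set
\begin{align*}
\xi_k&=r^2h_{k-1}+\big(rw_{k-1}+(1+r)u_k\big)/S_k,& \varphi_k&=G_D(\xi_k)/L_D,\\
h_k&=\xi_k-\varphi_k,& n_k&=S_{k-1}\varphi_k-w_{k-1},\\
w_k&=S_k\varphi_k-\tfrac12(r+\lambda)n_k,& u_k'&=u_k-\lambda n_k,
\end{align*}
and $f_k^D=L_D(2\beta u_k'-w_k)$.
\item \emph{Advection.} Set $f_k^A=C_1\big(L_A\Re z_k+G_A(\Im z_k)\big)$.
\item \emph{Local solve.} Find $x_k$ such that $\chi C_kx_k+S_k\big(G_R(x_k)-\alpha x_k\big)=f_k^D+f_k^A$.
\item \emph{Update.} Set $u_{k+1}=2S_1C_kx_k-u_k'$, \ $v_{k+1}=v_k-2S_1C_kx_k$, and
\[
z_{k+1}=\frac{C_k-iS_{k+1}}{C_{k+1}+iS_k}\,(2C_kx_k-z_k).
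\]
\end{enumerate}
\textbf{Output:} The approximation $x_k$ of $\bY$.
\end{algorithm}

\begin{remark}
Each iteration of Algorithm \ref{alg:new} is one round. It stores a fixed number of vectors, computes no inner product, and does not use $\calW$. By \eqref{eq:mono}, step 3 has a unique solution. If $F_R=0$, this step is a multiplication by the inverse of the $m\times m$ matrix $(\chi C_k-\alpha S_k)I_m+S_k\calA^{-1}$, and the method is fully explicit. For a pointwise reaction it is one small system per grid point, as in the stages of \cite{VS04}.
\end{remark}

\section{Convergence and stability analysis}\label{sec:conv}

We show that each recurrence imitates an implicit evaluation of its map, at the price of $p_D$ or $p_A$ units of strong monotonicity. The local term supplies $\alpha$ units, which is the meaning of \eqref{eq:theta}.

\subsection{An energy argument}

\begin{definition}\label{def:pred}
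Let $G:\R^{md}\to\R^{md}$, $p\in\R$ and $\chi\ge0$. Consider a rule that assigns to each sequence $x_0,x_1,\dots$ vectors $f_k$, $k\ge1$, depending only on $x_0,\dots,x_{k-1}$. Define $g_k$ by
\begin{equation}\label{eq:g}
S_k(g_k+px_k)=\chi C_kx_k-f_k .
\end{equation}
The rule is a \emph{$(p,\chi)$-predictor} for $G$ if, for every sequence, every $x_*\in\R^{md}$ and every $k\ge1$,
\begin{equation}\label{eq:pred}
\sum_{j=1}^kS_jC_j\ip{g_j-G(x_*)+pe_j}{e_j}\ge-\frac\chi4\|e_0\|^2,\qquad e_j=x_j-x_* .
\end{equation}
\end{definition}

The sum of predictors for two maps is a predictor for the sum of the maps, and the constants add. This is why no commutation is needed.

\begin{lemma}\label{lem:close}
Let $f_k$ be an $(\alpha,\chi)$-predictor for $G$, with $\chi>0$. Let $G_R$ satisfy \eqref{eq:mono} and let $G(x_*)+G_R(x_*)=0$. If $g_j+G_R(x_j)=\epsilon_j$ for all $j\geq1$, then
\[
C_k\|x_k-x_*\|\le R_k:=\|x_0-x_*\|+\frac2\chi\sum_{j=1}^kS_j\|\epsilon_j\| .
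\]
\end{lemma}

\begin{proof}
Put $\hat e_j=C_je_j$ and $\delta_j=S_j\|\epsilon_j\|/\chi$. By \eqref{eq:g},
\[
S_j(g_j-G(x_*)+\alpha e_j)=\chi(\hat e_j-d_j),
\]
where $d_j$ depends only on $x_*$ and $x_0,\dots,x_{j-1}$. So \eqref{eq:pred} reads $\|e_0\|^2+4\sum_{j\le k}\ip{\hat e_j-d_j}{\hat e_j}\ge0$. This holds for every sequence, in particular when $x_k$ is replaced by $x_*+d_k/(2C_k)$. That choice gives
\begin{equation}\label{eq:dk}
\|d_k\|^2\le\|e_0\|^2+4\sum_{j<k}\ip{\hat e_j-d_j}{\hat e_j}.
\end{equation}
For the actual sequence we have $g_j-G(x_*)+\alpha e_j=\epsilon_j-(G_R(x_j)-G_R(x_*)-\alpha e_j)$. Hence \eqref{eq:mono} yields
\[
\ip{\hat e_j-d_j}{\hat e_j}\le\delta_j\|\hat e_j\|,\qquad\text{and so}\qquad \|\hat e_j\|\le\|d_j\|+\delta_j .
\]
Suppose that $\|d_j\|\le R_{j-1}$ for all $j<k$. Then the $j$th term in \eqref{eq:dk} is at most $4\delta_j(R_{j-1}+\delta_j)=R_j^2-R_{j-1}^2$, so $\|d_k\|\le R_{k-1}$. By induction this holds for all $k$, and $\|\hat e_k\|\le R_{k-1}+\delta_k\le R_k$.
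\end{proof}

\subsection{The case of linear diffusion and advection}

\begin{lemma}\label{lem:lin}
The rule $f_k^A$ of Algorithm \ref{alg:new} is a $(p_A,\chi_A)$-predictor for $G_A$. For linear diffusion, the rule $f_k^D$ is a $(p_D,\chi_D)$-predictor for $G_D$.
\end{lemma}

\begin{proof}
We may assume $L_A>0$, as $f^A_k=0$ otherwise. Extend the inner product to $\mathbb C^{md}$ and write $G_D(x)=\bD x+G_D(0)$. With its own constants $(p,\chi)$, each of the two maps has the form
\[
G(x)+px=\chi(\mu_+P_++\mu_-P_-)x+G(0),
\]
where $P_\pm$ are self-adjoint, positive semidefinite, and $P_++P_-=I$. Indeed, we take
\begin{align*}
&P_+=\bD/L_D,\quad \mu_+=\coth(\theta/2),\quad \mu_-=\tanh(\theta/2)&&\text{for }G_D,\\
&P_\pm=\tfrac12(I\pm iG_A/L_A),\quad \mu_\pm=(S_1\mp i)/C_1&&\text{for }G_A .
\end{align*}
Define
\[
\tau_k^\pm=\frac{C_{k+1}-\mu_\pm S_{k+1}}{C_k+\mu_\pm S_k},\qquad q_1^\pm=\tau_0^\pm x_0,\qquad q_{k+1}^\pm=\tau_k^\pm(2C_kx_k-q_k^\pm).
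\]
For $G_D$, the addition formulas give $\tau_k^\pm=\mp1$, so that $v_k=S_1q_k^+$ and $u_k=S_1q_k^-$. For $G_A$, they give $\tau_k^-=\overline{\tau_k^+}=(C_k-iS_{k+1})/(C_{k+1}+iS_k)$, so that $z_k=q_k^-=\overline{q_k^+}$. In both cases $|\tau_k^\pm|=1$, and the vector computed by the algorithm is
\[
f_k=\chi(P_+q_k^++P_-q_k^-)-S_kG(0).
\]
The constant sequence $x_k=x_*$ produces $q_k^\pm=(C_k-\mu_\pm S_k)x_*$ and $g_k=G(x_*)$. After subtracting these values, we may assume that $x_*=0$ and $G(0)=0$. With $|q|_\pm^2=\ip{P_\pm q}{q}$, we then find
\begin{align*}
4S_kC_k\ip{g_k+px_k}{x_k}
&=4\chi\sum_\pm\Re\ip{P_\pm(C_kx_k-q_k^\pm)}{C_kx_k}\\
&=\chi\sum_\pm\big(|2C_kx_k-q_k^\pm|_\pm^2-|q_k^\pm|_\pm^2\big)
=\chi\sum_\pm\big(|q_{k+1}^\pm|_\pm^2-|q_k^\pm|_\pm^2\big).
\end{align*}
Since $\sum_\pm|q_1^\pm|_\pm^2=\|x_0\|^2$, summation gives
\begin{equation}\label{eq:energy}
4\sum_{j=1}^kS_jC_j\ip{g_j+px_j}{x_j}=\chi\big(|q_{k+1}^+|_+^2+|q_{k+1}^-|_-^2-\|x_0\|^2\big),
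\end{equation}
which implies \eqref{eq:pred}.
\end{proof}

\subsection{The case of nonlinear diffusion}

We use a standard inequality \cite[Theorem 2.1.5]{N18}. If $\Phi$ is convex and $G=\nabla\Phi$ is $1$-Lipschitz, then
\begin{equation}\label{eq:interp}
\Phi(x)\ge\Phi(x')+\ip{G(x')}{x-x'}+\tfrac12\|G(x)-G(x')\|^2 .
\end{equation}
The function $\psi$ in the next proof also appears in the analysis of \cite{VFL18,TD23}.

\begin{lemma}\label{lem:nl}
Under \textup{(D)}, the nonlinear rule $f_k^D$ of Algorithm \ref{alg:new} is a $(p_D,\chi_D)$-predictor for $G_D$.
\end{lemma}

\begin{proof}
By scaling, let $L_D=1$, and write $G=G_D=\nabla\Phi$. Since $S_{k+1}-S_{k-1}=2S_1C_k$, equation \eqref{eq:g} becomes
\begin{equation}\label{eq:out}
S_k(g_k+p_Dx_k)=w_k+\beta(u_{k+1}-u_k').
\end{equation}
The constant sequence $x_k=x_*$ produces
\[
u_k=u_k'=(S_k-S_{k-1})x_*,\quad \xi_k=x_*,\quad n_k=0,\quad w_k=S_kG(x_*),\quad g_k=G(x_*).
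\]
Subtracting these values and replacing $G$ by $G(x_*+\cdot)-G(x_*)$, we may assume that $x_*=0$, $G(0)=0$ and $\Phi(0)=0$.

Put $\psi=\Phi-\frac12\|G\|^2$. By \eqref{eq:interp}, $\psi\ge0$ and
\[
\psi(x')-\psi(x)\le\ip{G(x')}{(x'-G(x'))-(x-G(x))}.
\]
Take $x'=\xi_k$. We add this inequality for $x=\xi_{k-1}$, with weight $S_{k-1}^2$, to the one for $x=0$, with weight $S_k^2-S_{k-1}^2$. Write $\Psi_k=S_k^2\psi(\xi_k)$, $\Psi_0=0$ and $Z=S_k\varphi_k$. The definition of $\xi_k$ then gives
\begin{equation}\label{eq:Psi}
\Psi_k-\Psi_{k-1}\le\ip{\varphi_k}{S_k^2h_k-S_{k-1}^2h_{k-1}}=\ip{Z}{rw_{k-1}+(1+r)u_k-Z}.
\end{equation}
Consider the two energies
\begin{align*}
\mathcal E_k&=\Psi_k+\beta\|u_{k+1}\|^2+\ip{u_{k+1}}{w_k}+\|w_k\|^2,\\
\mathcal E_k'&=\Psi_k+\beta\|u_k'\|^2-\ip{u_k'}{w_k}+\|w_k\|^2 .
\end{align*}
We have $\mathcal E_k\ge0$ because $\beta>1/4$, and $\mathcal E_0=\beta S_1^2\|x_0\|^2$. By \eqref{eq:out} and $u_{k+1}+u_k'=2S_1C_kx_k$,
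\begin{equation}\label{eq:supply}
\mathcal E_k-\mathcal E_k'=2S_1S_kC_k\ip{g_k+p_Dx_k}{x_k}.
\end{equation}

We claim that $\mathcal E_k'\le\mathcal E_{k-1}$. Write $u=u_k$ and $n=n_k$, so that $w_{k-1}=rZ-n$. Using \eqref{eq:Psi} and completing the squares, we get
\begin{align*}
\mathcal E_{k-1}-\Psi_k&\ge\beta\|u\|^2-\ip{u}{Z+n}+\|n\|^2-r\ip{Z}{n}+\|Z\|^2\\
&=\big\|Z-\tfrac12u-\tfrac r2n\big\|^2+\big(\beta-\tfrac14\big)\|u-\lambda n\|^2+\tfrac14(2+r)(2-r-\lambda)\|n\|^2 .
\end{align*}
Here $Z-\frac12u-\frac r2n=w_k-\frac12u_k'$ and $u-\lambda n=u_k'$. So the first two terms add up to $\mathcal E_k'-\Psi_k$. The third term is nonnegative, because $r<\rho$ and $4\beta-1=(2+\rho)/(2-\rho)$ give $\lambda<2-\rho<2-r$. This proves the claim.

Summing \eqref{eq:supply}, we conclude that $2S_1\sum_{j\le k}S_jC_j\ip{g_j+p_Dx_j}{x_j}\ge\mathcal E_k-\mathcal E_0\ge-\beta S_1^2\|x_0\|^2$. This is \eqref{eq:pred} with $\chi_D=2\beta S_1$.
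\end{proof}

\subsection{The general convergence estimate}

\begin{theorem}\label{thm:main}
Consider a Runge--Kutta method with invertible matrix, applied to \eqref{eq:main} under \textup{(D)}, \textup{(A)} and \textup{(R)}. Let $\calW$ be positive diagonal, let $0<\alpha\le\alpha_\calW-\Delta t\,\ell_R$, and define $\theta$ by \eqref{eq:theta}. Then, for every dimension $d$, every $x_0$ and every $k$, Algorithm \ref{alg:new} satisfies
\begin{equation}\label{eq:upper}
\|x_k-\bY\|\le\frac{\|x_0-\bY\|}{\cosh(k\theta)} .
\end{equation}
In particular, the error is reduced by a factor $\varepsilon\in(0,1)$ as soon as
\begin{equation}\label{eq:cost}
k\ge\Big(\sqrt{\tfrac14+\beta L_D/\alpha}+L_A/\alpha\Big)\log\frac2\varepsilon .
\end{equation}
If step 3 is solved with residuals $S_j\epsilon_j$, where $\|\epsilon_j\|\le\bar\epsilon$, then \eqref{eq:upper} holds with the additional term $4\bar\epsilon/\alpha$.
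\end{theorem}

\begin{proof}
By Lemmas \ref{lem:lin} and \ref{lem:nl}, $f_k^D+f_k^A$ is an $(\alpha,\chi)$-predictor for $G_D+G_A$. Step 3 is the equation $g_k+G_R(x_k)=\epsilon_k$. Lemma \ref{lem:close} with $x_*=\bY$ and $\epsilon_k=0$ gives \eqref{eq:upper}.

Dividing \eqref{eq:theta} by $\sinh^2(\theta/2)$ gives a quadratic equation for $\coth(\theta/2)$. Its solution shows that
\[
\frac2\theta\le\coth\frac\theta2=\frac{L_A}\alpha+\sqrt{1+\frac{4\beta L_D}\alpha+\frac{L_A^2}{\alpha^2}},
\]
and \eqref{eq:cost} follows. For the last statement, use Lemma \ref{lem:close} with the bounds $\sum_{j\le k}S_j\le C_k/(1-\rho)$ and $\alpha=\chi_D\tanh(\theta/2)+\chi_A\tanh\theta\le2(1-\rho)\chi$.
\end{proof}

Since $\beta\le1$, the cost \eqref{eq:cost} is $\bigo\big((1+(\sqrt{\Delta t}+\Delta t)/\Delta x)\log\varepsilon^{-1}\big)$. For dissipative reactions ($\ell_R\le0$) there is no restriction on $\Delta t$, and one can take $\alpha=2$ for all Gauss methods and $\alpha=1/2$ for all Radau IIA methods.

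We now compare with \eqref{eq:old}. For an SDIRK method with diagonal $\gamma>0$, one sweep of \cite{AVZ26} uses $s=\lceil\sqrt{\gamma L_D\eta/2}\,\rceil$ parallel evaluations of $F_D$.

\begin{corollary}\label{cor:sdirk}
Consider an SDIRK method, linear diffusion, $L_A=0$ and $\ell_R=0$. For $\varepsilon\in(0,1)$, Algorithm \ref{alg:new} with $\alpha=(1-\varepsilon)/\gamma$ satisfies
\[
\|x_{ks}-\bY\|_2\le C_\varepsilon\bigg(\frac{\alpha_s(\eta)}{1+\sqrt{1-\alpha_s(\eta)^2}}+\varepsilon\bigg)^k\|x_0-\bY\|_2,
\]
where $C_\varepsilon$ depends only on $\calA$ and $\varepsilon$.
\end{corollary}

\begin{proof}
As $\alpha_0=1/\gamma$, there is a $\calW$ with $\alpha_\calW\ge\alpha$. Let $\cosh\theta_0=1+2/(\gamma L_D)$. Then $\cosh\theta_0\ge1+\eta/s^2$, so $\alpha_s\ge1/\cosh(s\theta_0)$ and $e^{-s\theta_0}\le\alpha_s/(1+\sqrt{1-\alpha_s^2})$. The convexity of $\cosh$ gives $\theta\ge(1-\varepsilon)\theta_0$. Hence $e^{-s\theta}\le(e^{-s\theta_0})^{1-\varepsilon}\le e^{-s\theta_0}+\varepsilon$. Now apply \eqref{eq:upper} with $C_\varepsilon=2(\max_i\calW_{ii}/\min_i\calW_{ii})^{1/2}$.
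\end{proof}

\begin{remark}\label{rem:const}
Suppose that $F_D,F_A,F_R$ are affine, with matrices independent of $t$. Then the properties of $G_D,G_A,G_R$ listed in Section \ref{sec:pre} hold for every symmetric positive definite $\calW$. Theorem \ref{thm:main} therefore applies with $\alpha_\calW$ arbitrarily close to the smallest real part of an eigenvalue of $\calA^{-1}$. For such problems it also covers the Lobatto IIIC methods.
\end{remark}

\subsection{Two variants for the advection term}

The first variant allows nonlinear or upwind advection. It uses the extrapolation of the forward-reflected-backward method \cite{MT20}.

\begin{proposition}\label{prop:nladv}
Replace \textup{(A)} by the assumption that $-\Delta tF_A(t,\cdot)$ is monotone and $L_A$-Lipschitz. Replace $L_A$ by $2L_A$ in \eqref{eq:theta} and \eqref{eq:const}, and replace step 2 by
\[
f_k^A=2L_AC_{k-1}x_{k-1}-S_kG_A(x_{k-1})-\frac{S_{k-1}C_{k-1}}{C_k}\big(G_A(x_{k-1})-G_A(x_{k-2})\big),\qquad x_{-1}=x_0 .
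\]
Then $\|x_k-\bY\|\le\sqrt2\,\|x_0-\bY\|/\cosh(k\theta)$.
\end{proposition}

\begin{proof}
Fix a sequence, a point $x_*$ and $k\geq1$. Put $\Delta_j=e_j-e_{j-1}$ for $1\le j\le k$, and $\Delta_{k+1}=-e_k$. Put $a_j=S_jC_j(G_A(x_j)-G_A(x_{j-1}))$, so that $a_0=0$. With $(p,\chi)=(2L_AS_1,2L_AC_1)$, equation \eqref{eq:g} gives
\[
S_jC_jg_j=2L_AC_jC_{j-1}\Delta_j+S_jC_jG_A(x_j)+a_{j-1}-a_j .
\]
We use $2\ip{\Delta_j}{e_j}=\|e_j\|^2-\|e_{j-1}\|^2+\|\Delta_j\|^2$, the identity $2S_1S_j=C_{j+1}-C_{j-1}$ and the monotonicity of $G_A$. They show that the sum in \eqref{eq:pred} is at least
\[
-L_AC_1\|e_0\|^2+L_A\sum_{j=1}^{k+1}C_jC_{j-1}\|\Delta_j\|^2+\sum_{j=1}^k\ip{a_j}{\Delta_{j+1}} .
\]
Since $\|a_j\|\le L_AS_jC_j\|\Delta_j\|$ and $S_j^2\le C_{j-1}C_{j+1}$, we have
\[
|\ip{a_j}{\Delta_{j+1}}|\le\tfrac12L_A\big(C_jC_{j-1}\|\Delta_j\|^2+C_{j+1}C_j\|\Delta_{j+1}\|^2\big).
\]
Thus \eqref{eq:pred} holds with $\chi/2$ in place of $\chi/4$. The proof of Lemma \ref{lem:close} applies with $\sqrt2\|e_0\|$ in place of $\|e_0\|$.
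\end{proof}

Algorithm \ref{alg:new} evaluates $F_A$ in every round, whereas the method of \cite{AVZ26} does so once per sweep. The second variant recovers this saving, without commutation and under a condition that does not involve the mesh. Assume linear diffusion and
\begin{equation}\label{eq:peclet}
\|E(t)y\|_2^2\le P\,y^TD(t)y\qquad\text{for all }t,y .
\end{equation}
For periodic centred differences of $a\Delta u+b\cdot\nabla u$, this holds with $P=\|b\|_2^2/a$. Given $x$, add the constant vector $G_A(x)$ to $G_R$ and drop the advection term. Run $s$ iterations of Algorithm \ref{alg:new} with $L_A=0$ and $x_0=x$, and return
\[
x^+=-v_{s+1}/(S_s+S_{s+1}).
\]
This average is modelled on the fourth-kind Chebyshev smoother \cite{L23}. We measure the error in the norm $\|e\|_*^2=\alpha\|e\|^2+\ip{\bD e}{e}$.

\begin{proposition}\label{prop:freeze}
Under \eqref{eq:peclet} and the assumptions of Theorem \ref{thm:main} with linear diffusion,
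\[
\|x^+-\bY\|_*\le\Big(\delta_s+(1+\delta_s)\sqrt{P\Delta t/\alpha}\Big)\|x-\bY\|_*,\qquad
\delta_s=\frac{\sqrt{1+(2s+1)^2\alpha/L_D}}{\sinh((s+\frac12)\theta)},
\]
where $\sinh^2(\theta/2)=\alpha/L_D$.
\end{proposition}

\begin{proof}
Let $x_*$ solve $G_D(x_*)+G_R(x_*)+G_A(x)=0$. We subtract \eqref{eq:G}, take the inner product with $x_*-\bY$ and use \eqref{eq:mono} and \eqref{eq:peclet}. This gives
\[
\|x_*-\bY\|_*\le\alpha^{-1/2}\|G_A(x-\bY)\|\le\sqrt{P\Delta t/\alpha}\,\|x-\bY\|_* .
\]
By the triangle inequality, it remains to show that $\|x^+-x_*\|_*\le\delta_s\|x-x_*\|_*$. Shift $x_*$ to $0$ as in Lemma \ref{lem:lin}. Then
\[
x^+=-\frac{\sinh(\theta/2)}{\sinh((s+\frac12)\theta)}\,q,\qquad q=q_{s+1}^+=-x_0-2\sum_{j=1}^sC_jx_j .
\]
Estimate \eqref{eq:upper} gives $\|q\|\le(2s+1)\|x_0\|$. By step 3 and \eqref{eq:mono}, the left-hand side of \eqref{eq:energy} is nonpositive, so $\ip{\bD q}{q}\le L_D\|x_0\|^2$. Together these give $\|x^+\|_*^2\le\delta_s^2\alpha\|x_0\|^2\leq\delta_s^2\|x_0\|_*^2$.
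\end{proof}

For $L_D\ge\alpha$, the number $\delta_s$ falls below any fixed level with $s=\bigo(\sqrt{L_D/\alpha})$. So if $P\Delta t<\alpha$, the sweeps contract at a rate independent of $\Delta x$, each with one evaluation of $G_A$.

\section{Optimality of the convergence rate}\label{sec:opt}

We now compare Algorithm \ref{alg:new} with all deterministic algorithms that use $k$ rounds. Such an algorithm knows the method, $y_n$, the constants and the whole function $F_R$. It chooses the points of each round, and its output, by arbitrary computations with the earlier answers.

The lower bound needs two constructions. The first produces stage vectors for which the coercivity inequality is almost sharp. Its separation argument is the one used for diagonal stability in \cite{BBP78}. We write $\calA^{-1}=(\bar a_{ij})$.

\begin{lemma}\label{lem:dual}
For every $\delta>0$ there are vectors $\zeta_1,\dots,\zeta_m\in\R^m$, not all zero, and symmetric positive semidefinite matrices $K_1,\dots,K_m$ such that
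\[
\sum_j\bar a_{ij}\zeta_j+K_i\zeta_i=(\alpha_0+\delta)\zeta_i,\qquad i=1,\dots,m .
\]
\end{lemma}

\begin{proof}
For a family $\zeta$, put $\phi_i(\zeta)=\sum_j\bar a_{ij}\zeta_j^T\zeta_i-(\alpha_0+\delta/2)\|\zeta_i\|_2^2$. The set $\mathcal K$ of vectors $\phi(\zeta)$ with $\sum_i\|\zeta_i\|_2^2=1$ is a linear image of the positive semidefinite matrices of trace one. So it is compact and convex.

Suppose that $\mathcal K$ does not meet $(-\infty,0]^m$. Then there are weights $\omega_i\ge0$ with $\sum_i\omega_i\phi_i>0$ on $\mathcal K$, and by compactness we may take all $\omega_i>0$. Choosing collinear $\zeta_i$ shows that $\alpha_\calW\ge\alpha_0+\delta/2$ for $\calW=\operatorname{diag}(\omega_i)$, which is impossible.

Hence there is a nonzero family for which the vectors $\eta_i=(\alpha_0+\delta)\zeta_i-\sum_j\bar a_{ij}\zeta_j$ satisfy $\eta_i^T\zeta_i>0$ whenever $\zeta_i\ne0$. Take such a family with as many nonzero members as possible. If $\zeta_i=0$ and $\eta_i\ne0$, replacing $\zeta_i$ by a small positive multiple of $\eta_i$ would keep the property and add a nonzero member. So $\zeta_i=0$ implies $\eta_i=0$. Put $K_i=\eta_i\eta_i^T/(\eta_i^T\zeta_i)$ if $\zeta_i\ne0$, and $K_i=0$ otherwise.
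\end{proof}

The second construction is a problem in which information travels one coordinate per round. For linear diffusion it consists of centred differences on a half-line, as in \cite[Sect.\ 2.1]{N18}. For nonlinear diffusion we use a self-similar variant of the functions of Drori and Taylor \cite{DT22}. Let $H_j$ be the span of the first $j$ coordinate vectors, with $H_0=\{0\}$.

\begin{lemma}\label{lem:chain}
Let $\alpha>0$, let $\theta$ solve \eqref{eq:theta}, and let $k\ge1$ and $\varepsilon\in(0,1)$. For some $N>k$ there are a skew-symmetric $N\times N$ matrix $E_0$ with $\|E_0\|_2\le L_A$, and a convex function $\Phi$ on $\R^N$ with $L_D$-Lipschitz gradient, quadratic in the linear case, such that:
\begin{itemize}
\item[(a)] $\nabla\Phi$ and $E_0$ map $H_{j-1}$ into $H_j$ for all $j$;
\item[(b)] the solution of $\alpha u+\nabla\Phi(u)+E_0u=0$ is nonzero, and $\big(\sum_{j>k}u_j^2\big)^{1/2}\ge(1-\varepsilon)e^{-k\theta}\|u\|_2$.
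\end{itemize}
\end{lemma}

\begin{proof}
We first work in $\ell^2$, with the convention $u_0=0$, and put $\bar u=(\rho^j)_{j\ge1}$. Let $(E_0u)_j=\frac12L_A(u_{j+1}-u_{j-1})$. Then $(E_0\bar u)_j=-p_A\bar u_j$ for $j\ge2$. We need a function $\Phi$ with property (a) and
\begin{equation}\label{eq:eig}
(\nabla\Phi(\bar u))_j=-p_D\bar u_j\qquad(j\ge2).
\end{equation}
In the linear case we take $(\nabla\Phi(u))_j=\frac14L_D(2u_j-u_{j-1}-u_{j+1})$.

In the nonlinear case, put $\bar\sigma_j=(1-\rho)\rho^{j-1}/(2-\rho)$ and
\[
\Phi(u)=L_D\max_\sigma\sum_{j\ge1}\Big((\sigma_{j+1}-\sigma_j)u_j-\tfrac12(\sigma_{j+1}-\sigma_j)^2-\bar\sigma_j\sigma_{j+1}\Big).
\]
The maximum is over the compact convex set where $\sigma_1=\bar\sigma_1$ and $0\le\sigma_j\le\bar\sigma_j$ for all $j$. The differences $\sigma_{j+1}-\sigma_j$ determine $\sigma$ affinely, so $\Phi/L_D$ is the conjugate of a closed $1$-strongly convex function of these differences. Thus $\Phi$ is convex, its gradient is $L_D$-Lipschitz, and $(\nabla\Phi(u))_j=L_D(\sigma_{j+1}-\sigma_j)$ at the maximiser.

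By \eqref{eq:pD}, $\bar\sigma_{j+1}-\bar\sigma_j=-p_D\rho^j/L_D$. At $u=\bar u$ and $\sigma=\bar\sigma$, the derivative of the concave objective with respect to $\sigma_{j+1}$ is therefore
\[
(1+p_D/L_D)(\rho^j-\rho^{j+1})-\bar\sigma_j=0 .
\]
So $\bar\sigma$ is the maximiser, and \eqref{eq:eig} holds. Next let $u\in H_{j-1}$. The terms of index at least $j$ add up to at most
\[
-\tfrac12(\sigma_{j+1}-\sigma_j)^2-\bar\sigma_j\sigma_{j+1}\le-\tfrac12\sigma_j^2+(\sigma_j-\bar\sigma_j)\sigma_{j+1}\le-\tfrac12\sigma_j^2 .
\]
The last value is attained when $\sigma_l=0$ for all $l>j$, and the other terms do not involve these variables. Hence $\nabla\Phi(u)\in H_j$, which is (a).

Let $T(u)=\alpha u+\nabla\Phi(u)+E_0u$. In both cases $p_D+p_A=\alpha$ shows that $T(\bar u)\in H_1$. Adding a multiple of $u_1$ to $\Phi$ keeps (a) and gives $T(\bar u)=0$. Finally, restrict $\Phi$ to $H_N$ and replace $E_0$ by $\Pi_NE_0\Pi_N$, where $\Pi_N$ is the orthogonal projection onto $H_N$. By strong monotonicity, the solution $u^N$ of the restricted problem satisfies
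\[
\alpha\|u^N-\Pi_N\bar u\|_2\le\|T(\Pi_N\bar u)\|_2\longrightarrow0\qquad(N\to\infty).
\]
Since $\sum_{j>k}\bar u_j^2=\rho^{2k}\|\bar u\|_2^2$, property (b) holds for large $N$.
\end{proof}

\begin{theorem}\label{thm:lower}
Consider a Runge--Kutta method with invertible matrix and distinct nodes. Assume that $\alpha=\alpha_0-\Delta t\,\ell_R\ge0$, and let $\theta$ solve \eqref{eq:theta}. For every $k\geq1$, every $\varepsilon\in(0,1)$ and every deterministic algorithm that uses $k$ rounds, there is a problem satisfying \textup{(D)}, \textup{(A)} and \textup{(R)}, with linear diffusion if $\beta=1/4$, for which the following holds. We have $y_n=0$, the stage equations have a unique solution $\bY\ne0$, and the output $\widehat\bY$ satisfies
\[
\|\widehat\bY-\bY\|\ge(1-\varepsilon)\,e^{-k\theta}\,\|\bY\|
\]
for every positive diagonal $\calW$.
\end{theorem}

\begin{proof}
Fix $\delta>0$ and take $\zeta_i,K_i$ from Lemma \ref{lem:dual}. Take $\Phi,E_0,u$ from Lemma \ref{lem:chain}, applied with $\alpha+2\delta$ and $\varepsilon/2$, and denote the corresponding exponent by $\theta_\delta$.

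\emph{The problem.} The states are matrices $X\in\R^{N'\times m}$ with the Frobenius norm, where $N'$ is large. Let $Q\in\R^{N'\times N}$ have orthonormal columns $Q_1,\dots,Q_N$, to be chosen below. At the distinct times $t=t_n+c_i\Delta t$, define
\begin{gather*}
\Delta t\,V(t,X)=\|\zeta_i\|_2^2\,\Phi\big(Q^TX\zeta_i/\|\zeta_i\|_2^2\big),\qquad \Delta t\,F_A(t,X)=-QE_0Q^TX,\\
\Delta t\,F_R(t,X)=(\Delta t\,\ell_R-\delta)X-XK_i ,
\end{gather*}
with $V(t,\cdot)=0$ if $\zeta_i=0$. At other times use continuous convex combinations of these functions. For $\zeta_i\neq0$ we have
\[
-\Delta t\,F_D(t,X)=Q\,\nabla\Phi\big(Q^TX\zeta_i/\|\zeta_i\|_2^2\big)\,\zeta_i^T .
\]
So (D) and (A) hold, and (R) holds even with $\ell_R-\delta/\Delta t$. The stage equations therefore have a unique solution. It is $Y_i=Qu\,\zeta_i^T$, because Lemma \ref{lem:dual} gives
\[
\sum_j\bar a_{ij}Y_j-\Delta t\,F(t_n+c_i\Delta t,Y_i)=Q\big((\alpha+2\delta)u+\nabla\Phi(u)+E_0u\big)\zeta_i^T=0 .
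\]

\emph{The choice of $Q$.} We use the resisting oracle of \cite{N92}. Note that $F_R$ does not depend on $Q$. Once the points of round $j\le k$ are announced, choose $Q_j$ orthogonal to $Q_1,\dots,Q_{j-1}$ and to the columns of all points announced so far. Once the output is announced, choose $Q_{k+1},\dots,Q_N$ in the same way, and also orthogonal to the columns of every $\widehat Y_i$. This is possible if $N'$ is large enough. For a point $X$ of round $j$, the columns of $Q^TX$ lie in $H_{j-1}$. By (a), the answers in that round depend only on $Q_1,\dots,Q_j$. So the construction is consistent, and $\widehat\bY$ is the output of the algorithm for the final $Q$.

\emph{The error.} Projecting onto the span of $Q_{k+1},\dots,Q_N$ and using (b), we get for every $i$
\[
\|\widehat Y_i-Y_i\|_2\ge\|\zeta_i\|_2\Big(\sum_{j>k}u_j^2\Big)^{1/2}\ge(1-\varepsilon/2)\,e^{-k\theta_\delta}\|Y_i\|_2 .
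\]
Since $\theta_\delta\to\theta$ as $\delta\to0$, the result follows for small $\delta$.
\end{proof}

\begin{corollary}
For a Gauss or Radau IIA method with $\Delta t\,\ell_R<\alpha_0$, use the weights $\calW$ of Section \ref{sec:pre} and the guess $\mathbf 1_m\otimes y_n$. The best error reduction factor that can be guaranteed in $k$ rounds lies between $e^{-k\theta}$ and $1/\cosh(k\theta)<2e^{-k\theta}$. For any method with invertible matrix and distinct nodes, some algorithm guarantees a factor smaller than one if and only if $\Delta t\,\ell_R<\alpha_0$.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:lower}. If $\Delta t\,\ell_R\ge\alpha_0$, the class contains the one with $\Delta t\,\ell_R=\alpha_0$, for which $\theta=0$.
\end{proof}

\begin{remark}
The constant $\alpha_0$ governs the cost even for pure diffusion. For $\ell_R=0$, the reaction in the proof of Theorem \ref{thm:lower} is minus the gradient of a convex quadratic. After multiplication by $\Delta t$, its Lipschitz constant $\kappa_\delta$ depends only on $\calA$ and $\delta$. Moving this term into $F_D$ gives the lower bound for $F_R=0$, with $L_D-\kappa_\delta$ and $\alpha_0+2\delta$ in place of $L_D$ and $\alpha$. Thus, as $L_D\to\infty$, a reduction by $\varepsilon$ needs at least $(1-o(1))\sqrt{\beta L_D/\alpha_0}\,\log\varepsilon^{-1}$ rounds, which matches \eqref{eq:cost}. If $\alpha_0=0$, as for Lobatto IIIC with $m\ge3$, then $\bigo(\sqrt{L_D})$ rounds do not suffice.
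\end{remark}

\section{Conclusion}

The stage equations of every coercive Runge--Kutta method can be solved at the cost of an explicit stabilised method, for nonlinear diffusion, non-commuting advection and stiff nonlinear reactions. The only condition on the time step is the classical one for unique solvability. The optimal exponent is the root of \eqref{eq:theta}, and the method enters it only through $\alpha_0$.

Some questions remain. The hard problems of Theorem \ref{thm:lower} have time-dependent coefficients when $m\ge2$, and smaller classes can be easier, as Remark \ref{rem:const} shows. For nonlinear advection, the exponent of Proposition \ref{prop:nladv} is at least half of the optimal one, since $2\sinh(\theta/2)\le\sinh\theta$, but we do not know the exact value. Finally, our results are theoretical. We have not tested Algorithm \ref{alg:new} numerically, and its practical efficiency for nonlinear reactions will depend on the cost of the local solves.

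\end{document}
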